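# The Double Copy of Massive Scalar-QCD beyond Three Matter Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the tree-level double copy of massive scalar QCD is described by a local Lagrangian. For up to three scalar lines and any number of gravitons, dilatons and two-forms, it agrees with the all-order action proposed by Plefka, Shi and Wang. For four lines it agrees with no local action: the eight-point amplitude has an unphysical pole in the physical region, for all masses and every dimension $D\ge4$. The double copy of massive QCD has the same pole. The polynomiality of the QCD KLT kernel, conjectured by Brown and Naculich, is proved for three lines and disproved for four. The proposed action is nevertheless a double copy to all orders, of Yang-Mills theories with adjoint scalars.

## I. Introduction

Gravitational tree amplitudes can be built from two gauge-theory amplitudes, by the Kawai-Lewellen-Tye (KLT) relations [1] or by the color-kinematics duality of Bern, Carrasco and Johansson (BCJ) [2]. Johansson and Ochirov extended the duality to QCD with massive flavored quarks [3] and found the resulting gravitational Lagrangian to quartic order [4], see also [5]. Plefka, Shi and Wang [6] treated scalar QCD without scalar self-couplings. They matched the amplitudes with up to four legs and the six-scalar amplitude, and proposed the all-order form¹

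$$
\frac{\mathcal L}{\sqrt{-g}}=-\frac{2R}{\kappa^2}+\frac{D-2}{2}(\partial\phi)^2+\frac16e^{2\kappa\phi}H^2+\frac{\partial\varphi_\alpha^\dagger\cdot\partial\varphi_\alpha-m_\alpha^2e^{-\kappa\phi}\varphi_\alpha^\dagger\varphi_\alpha}{\big(1-\frac{\kappa^2}{32}\varphi_\beta^\dagger\varphi_\beta\big)^2}.\tag{1}
$$

This action has since been used in [7], and further double copies with up to three matter lines were given in [8].

For any number of lines the double copy can be written with a KLT-type kernel. Brown and Naculich [9] conjectured that this kernel is always polynomial. It is known at all multiplicities for two lines, and at low multiplicities for three [4,9]. The duality itself was verified through eight points in [3], but this does not require the numerators to be local. Spurious poles are known to obstruct other double copies [10]. To our knowledge the question has not been decided for flavored matter.

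Consider $k$ scalar lines of distinct flavor and $r$ gluons, with $n=2k+r$. We establish three results.

1. For $k=4$, $r=0$, the double copy has a pole in the physical region at which no propagator vanishes. Hence it is not the amplitude of (1), nor of any other local Lagrangian for these fields. Local dual numerators do not exist, and the kernel is not polynomial.
2. All tree amplitudes of (1) are KLT products of Yang-Mills amplitudes with adjoint scalars, and (1) is equivalent to an action quadratic in its scalars.
3. For $k\le3$ and every $r$, the kernel is polynomial and the double copy equals the amplitude of (1).

We first fix the prescription. The relevant graphs $\Gamma$ are the flavor-conserving cubic trees, with denominators $D_\Gamma$. As in [3,6], only the generic color relations are used: antisymmetry, the Jacobi identity and $[T^a,T^b]=f^{abc}T^c$. Let $V$ be the space of assignments of numbers $\nu_\Gamma$ that obey these relations. Replacing color factors by $\nu$ turns the amplitude into a linear function $A(\nu)$. Define

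$$
\mathsf m(\nu,\nu')=\sum_\Gamma\frac{\nu_\Gamma\nu'_\Gamma}{D_\Gamma}.
$$

The dual numerators $\mathsf n\in V$ and the double copy are then given by

$$
\mathsf m(\mathsf n,\nu)=A(\nu)\quad\text{for all }\nu\in V,\qquad \mathcal M=\mathsf m(\mathsf n,\tilde{\mathsf n}).\tag{2}
$$

The value of $\mathcal M$ does not depend on which solutions are chosen. We suppress overall powers of $i$ and of the couplings.

¹ Ref. [6] prints $e^{-2\kappa\phi}H^2$. Given the exponent in the mass term, the sign in (1) is the one that reproduces the double copy (Sec. V). Result 1 does not depend on it.

## II. Scalar-QCD amplitudes

Let line $\alpha$ have incoming momenta $p_\alpha,\bar p_\alpha$, and set

$$
K_\alpha=p_\alpha+\bar p_\alpha,\qquad e_\alpha=p_\alpha-\bar p_\alpha .
$$

Exchanging the ends of a line reverses the order of its generators and gives each a minus sign. This *flip* is an involution of $V$. In $A$ and $\mathsf m$ it amounts to $e_\alpha\to-e_\alpha$.

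We compute the eight-scalar amplitude at

$$
e_\alpha=\omega_\alpha v,\qquad v\cdot K_\alpha=0,\qquad \omega_\alpha^2=4m_\alpha^2-K_\alpha^2,\tag{3}
$$

where $v$ is the unit time vector. This describes four particles that scatter without exchanging energy, and it exists in every $D\ge4$. Write $s_\alpha=K_\alpha^2$ and $s_{\alpha\beta}=(K_\alpha+K_\beta)^2$, with $s=s_{12}$, $t=s_{23}$, $u=s_{31}$. Then $s+t+u=\sum_\alpha s_\alpha$. Every inverse scalar propagator on line $\alpha$ is one of

$$
d_{\alpha\beta}=\tfrac12(s_{\alpha\beta}+s_\beta-s_\alpha).
$$

We abbreviate

$$
\Sigma_\alpha=\sum_{\beta\ne\alpha}d_{\alpha\beta}=\sum_\beta s_\beta-2s_\alpha,\qquad
\lambda_{\alpha\beta}=\frac{s_{\alpha\beta}+s_\alpha+s_\beta}{4d_{\alpha\beta}d_{\beta\alpha}},\qquad
\tau_{\alpha\beta}=\frac{s_\alpha}{2\Sigma_\alpha d_{\alpha\beta}},
$$

as well as $\Pi=s_1s_2s_3s_4$ and $\Omega=\omega_1\omega_2\omega_3\omega_4$. "Cyclic" refers to $1\to2\to3\to1$, which sends $s\to t\to u$.

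There are 99 cubic graphs. For each of the three pairings of the lines, $5\times5$ graphs contain a gluon propagator separating the two pairs. The other 24 are *stars*, in which one line absorbs a gluon from each of the other three.

**Parity sectors.** On (3) the denominators are invariant under all flips. So $V$ splits into $\mathsf m$-orthogonal sectors in which each line is even or odd, and $A(\nu)$ has the same parity in $\omega_\alpha$. A line with a single vertex is odd, and every graph has at least two such lines. Moreover $A$ has even total degree in the $\omega_\alpha$, by the reflection $v\to-v$. Thus $A$ is supported on the sectors with two even lines or none.

If $\alpha$ and $\gamma$ are even, $\nu$ lives on the two chains $\beta$–$\alpha$–$\gamma$–$\delta$ and $\delta$–$\alpha$–$\gamma$–$\beta$. Each chain consists of four graphs with a common value of $\nu$ and a common denominator. Here $\mathsf m$ is diagonal with entries $4/D_\Gamma$, so these sectors give only physical poles in $\mathcal M$.

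In the all-odd sector, let $x_s$ be the value of $\nu$ on

$$
f^{a_1a_2b}f^{ba_3a_4}\,T^{a_1}\otimes T^{a_2}\otimes T^{a_3}\otimes T^{a_4}.
$$

Let $x_t,x_u$ be its cyclic images, so that $x_s+x_t+x_u=0$. On an odd line with two vertices, the two orderings carry $\pm\frac12$ times the value of their commutator. This fixes all 25 graphs of the $s$-channel in terms of $x_s$.

On the stars centered on line 4, oddness gives $\nu(ijl)=\nu(lji)\equiv w_j$, where $ijl$ is the order of absorption. The commutation relations read

$$
2(w_2-w_1)=x_s\quad\text{and cyclic}.\tag{4}
$$

They leave one parameter, which we take to be $W_4=\sum_jd_{4j}w_j$. The other stars follow from the permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$, which fix $x_s,x_t,x_u$. There are no further relations. The sector therefore has the six coordinates $x_s,x_t,W_1,\dots,W_4$.

**The all-odd amplitude.** Call $\chi$ the gluon component along $v$. A factor $\omega_\alpha$ arises only where line $\alpha$ absorbs a single $\chi$, and a $\chi$ line cannot end anywhere else. A graph has at most six vertices, so the all-odd terms are proportional to $\omega_\alpha^2\Omega$ or to $\Omega$. The former come from stars with equal numerators and are multiples of $W_\alpha$.

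In the terms proportional to $\Omega$, two $\chi$ lines join the scalar lines in pairs. The graph is a tree, and the four-$\chi$ vertex vanishes. So either the two pairs exchange one gluon, or one $\chi$ passes through a seagull vertex on a line of the other pair.

The gluon current of the pair $(12)$, derived in Appendix A, is

$$
J_{12}=\frac{K_1-K_2}{s_1s_2}-\frac{K_2}{s_2d_{12}}+\frac{K_1}{s_1d_{21}}
=\frac{\lambda_{12}}{s_1s_2}\big[s(K_1-K_2)-(s_1-s_2)(K_1+K_2)\big].\tag{5}
$$

Using $(K_1-K_2)\cdot(K_3-K_4)=u-t$, the exchange contribution to the coefficient of $\Omega$ is

$$
x_s\frac{J_{12}\cdot J_{34}}{s}=\frac{x_s}{\Pi}\lambda_{12}\lambda_{34}\big[s(u-t)+(s_1-s_2)(s_3-s_4)\big]\tag{6}
$$

plus its cyclic images.

For the seagulls on line 4, eq. (4) gives

$$
2\Sigma_4(w_1+w_2)=4W_4+(d_{41}-d_{42})x_s+d_{43}(x_u-x_t).
$$

The last term drops out of the cyclic sum. Up to a multiple of $W_4$ these graphs contribute

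$$
-\frac{2}{s_1s_2s_3}\sum_{\rm cyc}\frac{w_1+w_2}{d_{43}}=\frac1\Pi\sum_{\rm cyc}\tau_{43}\,(u-t+s_2-s_1)\,x_s .\tag{7}
$$

Adding (6), (7) and the seagulls on the other three lines, we obtain

$$
A=\frac\Omega\Pi\sum_{\rm cyc}\big[(u-t)\rho_s+b_s\big]x_s+\sum_\alpha c_\alpha W_\alpha,\tag{8}
$$

where

$$
\begin{aligned}
\rho_s&=s\lambda_{12}\lambda_{34}+\tau_{12}+\tau_{21}+\tau_{34}+\tau_{43},\\
b_s&=(s_1-s_2)(s_3-s_4)\lambda_{12}\lambda_{34}+(s_1-s_2)(\tau_{34}-\tau_{43})+(s_3-s_4)(\tau_{12}-\tau_{21}).
\end{aligned}\tag{9}
$$

The $c_\alpha$ are finite wherever the inverse propagators and the $\Sigma_\alpha$ are nonzero. We will not need their values.

## III. Double copy

We now evaluate $\mathsf m$ on the all-odd sector. The five ways of attaching a gluon to the pair $(12)$ contribute

$$
\frac1{s_1s_2}+\frac1{2s_2d_{12}}+\frac1{2s_1d_{21}}=\frac{s\lambda_{12}}{s_1s_2}.
$$

The $s$-channel graphs therefore give $x_s^2\,s\lambda_{12}\lambda_{34}/\Pi$. The stars on line 4 give

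$$
\frac{2\sum_jd_{4j}w_j^2}{s_1s_2s_3\,d_{41}d_{42}d_{43}},\qquad
\Sigma_4\sum_jd_{4j}w_j^2=W_4^2+\sum_{i<j}d_{4i}d_{4j}(w_i-w_j)^2 .
$$

With (4) the total is

$$
\Pi\,\mathsf m(\nu,\nu)=\rho_sx_s^2+\rho_tx_t^2+\rho_ux_u^2+\sum_\alpha\frac{2s_\alpha W_\alpha^2}{\Sigma_\alpha\prod_{\beta\ne\alpha}d_{\alpha\beta}}.\tag{10}
$$

We solve (2) with a Lagrange multiplier for $x_s+x_t+x_u=0$. Since $\sum_{\rm cyc}(u-t)=0$, the result is

$$
\boxed{\;\mathcal M=-\frac{\Omega^2}{\Pi}\,\frac{\big(b_s/\rho_s+b_t/\rho_t+b_u/\rho_u\big)^2}{1/\rho_s+1/\rho_t+1/\rho_u}+\text{regular}\;}\tag{11}
$$

"Regular" means finite wherever the inverse propagators, the $\Sigma_\alpha$ and $\rho_s,\rho_t,\rho_u$ are nonzero.

The restriction to (3) is unambiguous. At $s_1=\dots=s_4$, $s=t=u$, all $D_\Gamma$ have the same sign, so $\mathsf m$ is definite on the whole of $V$. It is therefore invertible on a dense open subset of (3), where (11) is the value of the general eight-point amplitude.

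As a check, let $s_4\to0$, where the gluon from line 4 is on shell and a BCJ relation must appear. There (9) gives

$$
(s-s_3)\rho_s=1+\sum_{j=1}^3\frac{s_j}{\Sigma_j},\qquad
(s-s_3)b_s=(s_1-s_2)\frac{s_3}{\Sigma_3}+s_3\Big(\frac{s_1}{\Sigma_1}-\frac{s_2}{\Sigma_2}\Big).
$$

Both cyclic sums in (11) then vanish, as this relation requires.

**The pole.** Away from this limit the two sums do not vanish together. Choose any scale $\mu>0$, measure invariants in units of $-\mu^2$, and take

$$
s_1=s_2=4,\qquad s_3=s_4=1,\qquad t=\tfrac32,\qquad u=\tfrac{17}2-s,\qquad \tfrac14\le s\le\tfrac12 .\tag{12}
$$

These values are realized by the real spatial vectors

$$
\vec K_{1,2}=\mu\big(\tfrac12\sqrt s,\pm\vec a\big),\qquad \vec K_{3,4}=\mu\big(-\tfrac12\sqrt s,\pm\vec c\big),
$$

with $\vec a^{\,2}=4-s/4$, $\vec c^{\,2}=1-s/4$ and $4\vec a\cdot\vec c=7-s$. Such vectors exist because $(7-s)^2<(16-s)(4-s)$. All $\omega_\alpha^2$ are positive, and no inverse propagator or $\Sigma_\alpha$ vanishes.

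Define

$$
P(z)=21z^3+85z^2-53z-405,\qquad Q(z)=5z^3+21z^2-5z-53 .
$$

Then (9) becomes

$$
\rho_s=\frac{21s^2+40s+64}{4s^3},\qquad \rho_t=\frac{P(t)}{4(t^2-9)^2},\qquad \rho_u=\frac{P(u)}{4(u^2-9)^2},
$$

$$
b_s=0,\qquad \frac{b_t}{\rho_t}=\frac{9Q(t)}{P(t)},\qquad \frac{b_u}{\rho_u}=-\frac{9Q(u)}{P(u)}.
$$

We have $P(\frac32)=-\frac{1779}8$ and $Q(\frac32)=\frac{29}8$, while $P(u),Q(u)>0$ for $u\ge8$. So $\sum b/\rho$ is strictly negative throughout (12), and no $\rho$ vanishes. The denominator of (11) changes sign:

$$
\frac1{\rho_s}+\frac1{\rho_t}+\frac1{\rho_u}\approx
\begin{cases}
0.0008-0.8196+0.8338>0,& s=\frac14,\\
0.0056-0.8196+0.7876<0,& s=\frac12 .
\end{cases}
$$

Hence $\mathcal M$ is unbounded near a point of (12). A tree amplitude of a local Lagrangian is bounded there. By (2), so is the double copy of any local dual numerators, and so is any expression built from $A$ with a polynomial kernel. This proves result 1.

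**Quarks.** The same pole occurs for massive Dirac fermions in $D=4$. Sum over the spins of each line with weights $\bar u(p)u(p')$, which closes the line into a Dirac trace. In any gauge background, with covariant momentum $\mathcal P$, the second-order formalism [11] gives

$$
{\rm tr}\,(\gamma\cdot\mathcal P-m)^{-1}=m\,{\rm tr}\,\big(\mathcal P^2+\tfrac12\sigma\cdot F-m^2\big)^{-1}.
$$

The traced line is thus a multiple of the scalar line, plus terms with at least two insertions of $\sigma\cdot F$. The flip and reflection properties of Sec. II still hold. The new terms are as follows.

- A line with one gluon has none.
- On a line with two gluons, the new term is symmetric in them. Both orderings have the same denominator, so it vanishes in the all-odd sector.
- On a line with three gluons, all three are $\chi$'s, so the commutator in $F$ vanishes. Three insertions have zero trace, because $\gamma\cdot v$ occurs an odd number of times. Two insertions on line 4 give every ordering the same numerator, proportional to $\Omega\sum_{i<j\le3}K_i\cdot K_j$. This is a multiple of $W_4$.

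Only the $c_\alpha$ in (8) change, so (11) holds up to a nonzero factor. It is now a linear combination, with bounded coefficients, of the polarized amplitudes of $({\rm QCD})^2$ [4]. At least one of these has the pole.

## IV. Field redefinitions and a quadratic action

Although (1) is not the double copy of scalar QCD, it has a simple all-order structure. Pass to the string frame, as in [5,7], by $g^{\rm string}=e^{-\kappa\phi}g$ and $\Phi=-(D-2)\kappa\phi/4$. With $z_\alpha=\kappa\varphi_\alpha/\sqrt{32}$, put

$$
X_0=\frac{1+|z|^2}{1-|z|^2},\qquad X_\alpha=\frac{2z_\alpha}{1-|z|^2},\qquad X_0^2-\sum_\alpha|X_\alpha|^2=1 .
$$

Then (1) reads

$$
\mathcal L=\frac{2\sqrt{-g}}{\kappa^2}e^{-2\Phi}\Big[-R-4(\partial\Phi)^2+\frac{\kappa^2}{12}H^2+4\Big(|\partial X_\alpha|^2-(\partial X_0)^2-m_\alpha^2|X_\alpha|^2\Big)\Big].\tag{13}
$$

The two factors of 4 are equal. Hence the dilaton and the hyperboloid combine into flat coordinates $Y=e^{-\Phi}X$:

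$$
\mathcal L=\frac{8\sqrt{-g}}{\kappa^2}\Big[Y_\alpha^\dagger(\mathcal D-m_\alpha^2)Y_\alpha-Y_0\mathcal DY_0\Big],\qquad \mathcal D=-\nabla^2+\frac R4-\frac{\kappa^2}{48}H^2 .\tag{14}
$$

All scalar self-interactions have disappeared. For vanishing masses there is a linear $SO(1,2N_f)$ symmetry, which extends the $SL(2,\mathbf R)$ noted in [6] for $N_f=1$.

On shell, the linearized metric source of a line in (14) is proportional to

$$
\partial_{(\mu}Y_\alpha^\dagger\partial_{\nu)}Y_\alpha-\tfrac14\partial_\mu\partial_\nu|Y_\alpha|^2\;\propto\;e_{\alpha\mu}e_{\alpha\nu}.\tag{15}
$$

There is no linear source for $Y_0$ or the two-form. Every tree with only scalar legs of distinct flavors contains a line attached to a single massless propagator. These amplitudes therefore vanish when all $e_\alpha=0$.

**A KLT formula.** Consider first $m_\alpha=0$. The KLT product of two Yang-Mills theories in $D+d$ dimensions is two-form-dilaton-gravity. For $D$-dimensional momenta it is described by the torus reduction of [12]. There the vectors can consistently be set to zero. The scalars form a matrix $\mathcal H\in O(d,d)$, which replaces the matter term in the bracket of (13) by $-\frac18{\rm tr}\,\partial\mathcal H\cdot\partial\mathcal H^{-1}$.

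Regard $X$ as a real vector in $\mathbf R^{1,2N_f}$ with metric $\eta$, and take $d=8N_f$. In a basis where the $O(d,d)$ metric is diagonal, set

$$
\mathcal H=\big[(2XX^T-\eta)\otimes\mathbf 1_4\big]\oplus\mathbf 1 .
$$

This is the orbit of a subgroup stable under transposition. It is therefore totally geodesic, and the truncation is consistent. Each of the four blocks contributes $|\partial X_\alpha|^2-(\partial X_0)^2$, which reproduces (13). The $I$-th real scalar is the state

$$
\frac12\sum_{a=1}^4\mathbf u_a\otimes\tilde{\mathbf u}_{aI},\tag{16}
$$

where the $\mathbf u_a$ and the $\tilde{\mathbf u}_{aI}$ are two orthonormal families of internal polarizations.

Masses arise from one further direction for each flavor, with $X_\alpha\propto e^{im_\alpha y^\alpha}$ [13] (compare [5]). This reduction gives (13), together with vectors and moduli that carry indices $y^\alpha$. Once the torus volume is absorbed into $\Phi$, their propagators are diagonal in these indices. Fields with an index $y^\alpha$ are not sourced when $X_\alpha=0$. Cutting such a propagator in a tree with distinct flavors thus leaves two currents with disjoint sets of indices, and these contributions vanish.

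So every distinct-flavor amplitude of (1) is an ordinary KLT product. The scalar states are (16), and the momenta are $(p_\alpha,m_\alpha\hat y^\alpha)$ and $(\bar p_\alpha,-m_\alpha\hat y^\alpha)$. Equal flavors follow by summing over pairings. This proves result 2. In particular, for massless legs with polarizations $\varepsilon_i\otimes\tilde\varepsilon_i$, these amplitudes contain no products $\varepsilon_i\cdot\tilde\varepsilon_j$.

## V. Matching up to three scalar lines

Lifting the momenta as in Sec. IV changes only the $e_\alpha^2$. These appear neither in $\mathsf m$ nor in $A$, where they would require a gluon line returning to the same scalar line. We may therefore work with massless particles in a dimension large enough to avoid Gram constraints. For $k\le1$ the graphs and amplitudes are those of Yang-Mills theory, and result 3 is the KLT relation. Let $k=2$ or $3$.

We use two published facts.

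(a) A cyclic ordering $\sigma$ defines $\nu^\sigma\in V$, equal to $\pm1$ on its planar graphs and zero elsewhere. Melia's orderings $(1,\dots,\bar1)$ give a basis of $V$, which has dimension $(n-2)!/k!$ [3,14].

(b) The quantities $A(\nu^\sigma)$ and $\mathsf m(\nu^\sigma,\cdot)$ obey the same BCJ relations [3,9,15]. At generic kinematics these express all orderings through $N_n$ of them, where

$$
N_n=(n-3)!\quad(k\le2),\qquad N_n=(n-3)!\,\frac{2k-2}{k!}\quad(k\ge2).
$$

For $k\ge2$ one may keep the set $\mathcal B$ of Melia orderings in which $1$ is followed by a scalar. One may equally keep the set $\mathcal B'$ in which $\bar1$ is preceded by a scalar.

Adding a gluon gives $N_{n+1}=(n-2)N_n$ for every $k$.

The generic rank of $\mathsf m$ is exactly $N_n$. For $r=0$ the matrix is invertible [9]. When a gluon of momentum $q$ is added, a vector of the new $V$ is determined by its values $\nu_i$ on the graphs where this gluon attaches to leg $i$. These obey $\sum_i\nu_i=0$, and by (a) nothing else. For soft $q$ the form tends to $\sum_i\mathsf m(\nu_i,\nu_i')/(2q\cdot p_i)$. Since $\sum_iq\cdot p_i=0$, its rank is $n-2$ times the old one. This gives the lower bound, and (b) gives the upper bound.

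Thus the submatrix $\mathsf m(\mathcal B|\mathcal B')$ is invertible. Its inverse is the kernel of [9], and $\mathcal M$ is this kernel contracted with $A$ and $\tilde A$.

**The kernel is polynomial.** On a pole $D_S=0$, the residue of $\mathsf m$ is the tensor product of the forms of the two subprocesses. Its rank is at most $N_LN_R$. Every minor of $\mathsf m$ therefore has a pole of order at most $N_LN_R$.

Some poles are absent from $\mathsf m(\mathcal B|\mathcal B')$. A set consisting of $1$ and some gluons is never consecutive in $\mathcal B$. Likewise, a set consisting of $\bar1$ and some gluons is never consecutive in $\mathcal B'$.

Let $Z_n$ be the sum of $N_LN_R$ over all channels, and $U_n$ the part from the channels made of $1$ and gluons. An added gluon can join either side of an old channel, which multiplies its weight by $(n_L-2)+(n_R-2)=n-2$. It also creates $n$ two-particle channels of weight $N_n$. Hence

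$$
Z_{n+1}=(n-2)Z_n+nN_n,\qquad U_{n+1}=(n-2)U_n+N_n ,
$$

and $(Z_n-2U_n)/N_n$ grows by one with each gluon.

For $r=0$ we have $U=0$. For $k=2$, $Z=N=1$. For $k=3$, $Z=3\cdot2+6\cdot1=12$ and $N=4$. In both cases it follows that, for all $r$,

$$
Z_n-2U_n=(n-3)N_n .\tag{17}
$$

Now $\det\mathsf m(\mathcal B|\mathcal B')$ is a nonzero polynomial divided by $\prod_SD_S^{N_LN_R}$, the product running over the remaining channels. The determinant has degree $-(n-3)N_n$ in the invariants. By (17) the polynomial is a constant. The cofactors have no higher poles than the determinant, so the inverse is polynomial.

For $k=4$, $r=0$ the same count gives $Z=172$, against $(n-3)N=150$. This excess leaves room for the zero found in Sec. III.

**Factorization.** It follows that $\mathcal M$ has only physical poles. To find their residues we use an argument close to that for the adjoint kernel, see e.g. [16].

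Near a generic point of $D_S=0$, multiply dual numerators of the two subprocesses and sum over the intermediate states. By (a), gluing orderings extends this product to a regular $a\in V$. The difference $A'=A-\mathsf m(a,\cdot)$ has no pole at $D_S=0$ and obeys the BCJ relations. Then

$$
\mathcal M=\mathsf m(a,\tilde a)+A'(\tilde a)+\tilde A'(a)+\mathcal M[A',\tilde A'].
$$

The last term is regular because the kernel is polynomial. Only the first term has a pole, and its residue is $\sum\mathcal M_L\mathcal M_R$. On a gluon pole the two state sums are independent, and they span the graviton, two-form and dilaton.

By induction on $n$, the difference $\Delta$ between $\mathcal M$ and the amplitude of (1) has no poles. It is a gauge-invariant polynomial of degree two in the momenta, without products $\varepsilon_i\cdot\tilde\varepsilon_j$.

**Contact terms.** For $r=0$, $\Delta$ is linear in the invariants and even in each $e_\alpha$. It can therefore depend only on the $K_\alpha\cdot K_\beta$. Evaluate it on massive kinematics with all $e_\alpha=0$, where these invariants are arbitrary if the masses are. The amplitude of (1) vanishes there by (15). So does $A$, since every graph has a line with a single vertex $e_\alpha^\mu$. Hence $\Delta=0$, which recovers the contact terms of [6].

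For $r\ge1$, eliminate one scalar momentum by momentum conservation. Use its mass-shell condition to eliminate one product of two other scalar momenta. The remaining products are independent. Expand $\Delta$ in the momentum $q$ of a massless leg with polarization $\varepsilon\otimes\tilde\varepsilon$. Each order is separately gauge invariant.

- The order $q^0$ vanishes, by the substitution $\varepsilon\to q$.
- The order $q^1$ is antisymmetric in $(\varepsilon,q)$ and in $(\tilde\varepsilon,q)$, hence in all three vectors. Left and right polarizations are never contracted, so all three must be contracted with other momenta. That requires degree four, so this order vanishes too.

Thus $\Delta$ is quadratic in $q$ and contains no other momentum. This holds for each massless leg, so $\Delta=0$ if $r\ge2$. If $r=1$, only $q,\varepsilon,\tilde\varepsilon$ remain, and all their allowed products vanish. This completes the proof of result 3.

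## VI. Conclusions

The action proposed in [6] is the tree-level double copy of scalar QCD for up to three matter lines, with any number of massless legs. At four lines the double copy ceases to be local, for scalars and for massive quarks. The action itself remains a double copy at all orders through (16), and its self-interactions are explained by the quadratic form (14).

The negative result concerns the standard prescription (2) with four distinct flavors. We have not examined identical flavors at eight points, or prescriptions that add graphs or use identities special to one gauge group.

For $\mu\ll m_\alpha$ the singular term in (11) scales as $\kappa^6m_1^2m_2^2m_3^2m_4^2/\mu^6$, like the static four-body potential at order $G^3$. It would be worthwhile to determine whether it is related to the breakdown of the classical double copy found at that order in [17].

## Appendix A: Feynman rules

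We use Feynman gauge and the mostly-minus metric. Up to a factor common to all graphs, the rules of [6] are:

- propagators $1/(P^2-m^2)$ and $\eta_{\mu\nu}/P^2$;
- the vertex $(P+P')^\mu T^a$, with $P,P'$ the momenta along the scalar line;
- the seagull $-\eta^{\mu\nu}\{T^a,T^b\}$;
- the usual gluon self-couplings.

To obtain (5), attach a gluon of color $g$, orthogonal to $v$ and with incoming momentum $-K_1-K_2$, to the pair $(12)$. Let $a_2$ be the color of the $\chi$ coming from line 2. Strip off $\omega_1\omega_2$ and the value of $\nu$ on $[T^g,T^{a_2}]$.

If the gluon meets line 1 before the $\chi$, the color weight is $+\frac12$ and the spatial part of its vertex is $-K_2$. If it meets the line afterwards, these are $-\frac12$ and $+K_2$. Both graphs have denominator $s_2d_{12}$, and their sum is $-K_2/(s_2d_{12})$. Line 2 gives $K_1/(s_1d_{21})$ by antisymmetry.

The three-gluon vertex with two $\chi$ legs gives $(K_1-K_2)/(s_1s_2)$. Its sign and normalization are confirmed by current conservation:

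$$
(K_1+K_2)\cdot J_{12}=\frac{s_1-s_2}{s_1s_2}-\frac1{s_2}+\frac1{s_1}=0 .
$$
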